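\documentclass{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cpk}{\mathbb{CP}^2}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title[Uniqueness of Symplectic Tori]{Uniqueness of Symplectic Tori in the
Primitive Fiber Class of a Rational Elliptic Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Etg\"u and Park asserted that, for $p>1$, the class of the multiple fiber $f_p$
in the rational elliptic surface $E(1)_p$ contains infinitely many non-isotopic
symplectic tori. We show that this is false: for every symplectic form, any two
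symplectic tori in this class are smoothly isotopic. We also locate the error in
their argument. A short computation of fundamental groups shows that the
assertion becomes true if the tori are only required to be smooth, or if $[f_p]$
is replaced by $k[f_p]$ with $k\geq 4$ even.
\end{abstract}

\maketitle


\section{Introduction}

This paper comes from an attempt to simplify the proof of the main theorem of
Etg\"u and Park in \cite{ep}. Write $E(1)$ for the blow-up of $\cpk$ at the base
points of a generic pencil of cubics, and $f$ for a regular fiber. A logarithmic
transformation of multiplicity $p$ along $f$ produces the surface $E(1)_p$ and
its multiple fiber $f_p$. Theorem~1.1 of \cite{ep} states that for every $p>1$
the class $[f_p]$ is represented by infinitely many pairwise non-isotopic
symplectic tori. We give no simpler proof of that statement, because \emph{it is
false for every $p$}. We prove instead:

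\begin{theorem}\label{theorem:main}
Let $p\geq 1$, and let $T,T'\subset E(1)_p$ be tori in the class $[f_p]$ that are
symplectic for symplectic forms $\omega$ and $\omega'$, respectively.
\begin{enumerate}
\item[(i)] If $\omega=\omega'$, or more generally if $\omega$ and $\omega'$ are
joined by a path of symplectic forms, then $T$ and $T'$ are isotopic.
\item[(ii)] In all cases, some self-diffeomorphism of $E(1)_p$ takes $T$ to $T'$.
\end{enumerate}
\end{theorem}

The family in \cite{ep} is claimed to be symplectic for a single form, and part
(i) excludes this whichever form is chosen. Part (ii) shows that the further
claim made there, inequivalence under diffeomorphisms, fails even if each torus
is allowed its own form. (We do not decide whether the tori in (ii) are always
isotopic.) The case $p=1$ contradicts Corollary~1.2 of \cite{ep}:

\begin{corollary}\label{cor:main}
No symplectic form on $E(1)$ admits two non-isotopic symplectic tori in the
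class $[f]$.
\end{corollary}

Infinite families do appear once we give up either the symplectic condition or
the primitivity of the class, and no gauge theory is needed to detect them.

\begin{theorem}\label{theorem:families}
For every $p\geq 1$, the surface $E(1)_p$ contains infinite families of tori of
the following two kinds. Within each family, the complements have pairwise
non-isomorphic fundamental groups.
\begin{enumerate}
\item[(i)] Smooth tori in the class $[f_p]$.
\item[(ii)] Tori in the class $k[f_p]$ that are symplectic for a fixed K\"ahler
form, where $k\geq4$ is any given even integer.
\end{enumerate}
\end{theorem}

The earlier work closest to Theorem~\ref{theorem:main} is that of Li and Mak
\cite[Theorem~1.4]{lm}. Following Ohta and Ono (see e.g.\ \cite{oo}), they blow
down exceptional spheres to show that a symplectic $4$-manifold with a symplectic
divisor dual to $c_1$ is determined, up to deformation and diffeomorphism, by
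homological data. Part (ii) is essentially a case of their theorem. For
$\omega=\omega'$, part (i) can also be assembled from their theorem and the
smooth triviality of homologically trivial symplectomorphisms of rational
surfaces (\cite{shevchishin}, \cite[Theorem~A.1]{llw}). We have not seen the
conflict with \cite{ep} recorded. Our proof borrows the blow-down strategy but
uses neither result. It reduces directly to Sikorav's theorem on symplectic
cubics \cite{sikorav}.

Non-isotopic symplectic tori in the classes of
Theorem~\ref{theorem:families}(ii) are due to Fintushel and Stern \cite{fs}, and
odd $k\geq3$ is treated in \cite{ep1}. Both papers use Seiberg--Witten
invariants. We keep the braid construction of \cite{fs}, where the possibility
of using fundamental groups is raised, and change the braids. Groups of Dehn
surgeries, as in our proof of Theorem~\ref{theorem:families}(i), have been used
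to distinguish surfaces in other $4$-manifolds; see \cite{ppv}.

Sections~\ref{sec:spheres}--\ref{sec:isotopy} contain the proof of
Theorem~\ref{theorem:main}. In Section~\ref{sec:spheres} we move the nine
exceptional spheres until each meets a given torus once.
Section~\ref{sec:blowdown} explains how to pass to $\cpk$ and back, and
Section~\ref{sec:isotopy} produces the isotopy. We identify the faulty step of
\cite{ep} in Section~\ref{sec:error} and prove Theorem~\ref{theorem:families} in
Section~\ref{sec:families}.

As in \cite{ep}, isotopies are smooth and homology is integral. Surfaces are
connected and embedded, and symplectic surfaces carry the symplectic
orientation. Every symplectic form on $E(1)$ induces the complex orientation by
\cite{taubes1}, since with the other orientation $E(1)$ is a connected sum of
two manifolds with $b_2^+>0$.


\section{Exceptional Spheres in $E(1)$}
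\label{sec:spheres}

Let $J_0$ be the complex structure of $E(1)$, and fix a K\"ahler form
$\omega_0$. Denote the exceptional curves by $E_1,\dots,E_9$ and their classes
by $e_1,\dots,e_9$. The class $c_1=c_1(\omega_0)$ is dual to $[f]$, and
$e_i\cdot[f]=1$.

\begin{definition}
A symplectic form on $E(1)$ is \emph{standard}\/ if a path of symplectic forms
joins it to $\omega_0$.
\end{definition}

We use the basic theory of pseudoholomorphic spheres in dimension four
(compactness, generic and automatic transversality, positivity of intersections
and adjunction; see \cite{ms}), together with three published results.

\begin{theorem}\label{theorem:known}
\mbox{}
\begin{enumerate}
\item[(a)] {\rm (Li--Liu \cite[Theorem~D]{ll})} Every symplectic form on $E(1)$
is carried to a standard one by a diffeomorphism.
\item[(b)] {\rm (Gromov, Taubes \cite{taubes3})} Every symplectic form on $\cpk$
is carried to a positive multiple of the Fubini--Study form by a diffeomorphism.
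\item[(c)] {\rm (Sikorav \cite[Theorem~3]{sikorav})} Every surface of degree $3$
in $\cpk$ that is symplectic for the Fubini--Study form is symplectically
isotopic to a smooth complex cubic.
\end{enumerate}
\end{theorem}

For the rest of this section, $\omega_t$ ($0\leq t\leq1$) is a smooth path of
symplectic forms starting at $\omega_0$, and $T\subset E(1)$ is an
$\omega_1$-symplectic torus whose class is primitive and has square zero.

\begin{lemma}\label{lemma:class}
$[T]=[f]$.
\end{lemma}

\begin{proof}
Adjunction gives $[f]\cdot[T]=c_1[T]=[T]^2=0$. The intersection form has
signature $(1,9)$, so orthogonal classes of square zero are proportional. Both
classes are primitive, hence $[T]=\pm[f]$. The orthogonal complement of
$[\omega_t]$ is negative definite, so $\int_f\omega_t$ never vanishes. It is
positive at $t=0$, and therefore at $t=1$. Since $\int_T\omega_1>0$, the sign is
$+$.
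\end{proof}

The next argument goes back to McDuff \cite{mcduff}.

\begin{lemma}\label{lemma:spheres}
There are pairwise disjoint $\omega_t$-symplectic spheres $E_1(t),\dots,E_9(t)$,
depending smoothly on $t$, such that $E_i(0)=E_i$ and $E_i(1)$ meets $T$ in
exactly one point, transversely and positively.
\end{lemma}

\begin{proof}
Choose an $\omega_1$-tame almost complex structure $J_1$ that makes $T$
holomorphic and is generic on the complement of $T$. A holomorphic map from a
sphere to a torus is constant. So every simple $J_1$-sphere has an injective
point outside $T$, and is therefore regular. Join $J_0$ to $J_1$ by a generic
path of $\omega_t$-tame structures $J_t$. The simple $J_1$-spheres in a class $A$
form a manifold of dimension $2c_1(A)-2$. The simple $J_t$-spheres in that class,
for all $0<t<1$ together, form a manifold of dimension $2c_1(A)-1$. Consequently
\begin{equation}\label{eq:positive}
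c_1\geq 1 \ \text{ on every simple $J_t$-sphere, for } 0<t\leq 1 .
\end{equation}

Consider the set of $t$ for which $e_i$ is represented by an embedded
$J_t$-sphere. It contains $0$. It is open, because embedded spheres of square
$-1$ are automatically regular. At a limit point $t>0$, Gromov compactness gives
$e_i=\sum m_jA_j$, where $m_j\geq1$ and the $A_j$ are classes of simple
$J_t$-spheres. Since $c_1(e_i)=1$, (\ref{eq:positive}) allows only one term, with
multiplicity one, and this sphere is embedded by adjunction. So the set is all of
$[0,1]$.

Call the resulting sphere $E_i(t)$, and apply positivity of intersections. As
$e_i^2=-1$, the sphere is unique, and being regular it varies smoothly with $t$.
As $e_i\cdot e_j=0$ for $i\neq j$, the nine spheres are disjoint. As
$e_i\cdot[T]=1$ by Lemma~\ref{lemma:class}, $E_i(1)$ meets $T$ as claimed.
\end{proof}


\section{Blowing Down and Blowing Up}
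\label{sec:blowdown}

Let $B\subset\cc^2$ be a small ball about the origin, and let $\widetilde B$ be
its blow-up, with exceptional sphere $E$. Put $D=B\cap(\cc\times0)$, let
$\widetilde D$ be its proper transform, and let $o$ be the point
$\widetilde D\cap E$. On $\cc^2\setminus0$ set
\[
r=|z|,\qquad \alpha=\frac{1}{2r^2}\sum_{j=1}^2(x_j\,dy_j-y_j\,dx_j).
\]
Then $d\alpha$ is the pullback of the Fubini--Study form of area $\pi$ on
$\mathbb{CP}^1$. If $h(r)>0$ and $h'(r)>0$, the form
\begin{equation}\label{eq:radial}
d(h\alpha)=h'\,dr\wedge\alpha+h\,d\alpha
\end{equation}
is symplectic, with square $2hh'\,dr\wedge\alpha\wedge d\alpha$, and is positive
on complex lines through the origin. Taking $h=r^2$ gives the Euclidean form on
$B$. Taking $h=r^2+a$ with $a>0$ gives the usual $U(2)$-invariant blow-up form
$\Omega_a$ on $\widetilde B$, for which $E$ has area $\pi a$.

The first lemma, a simple case of a familiar perturbation (compare
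\cite[Lemma~2.3]{gompf}), prepares a surface for blowing down.

\begin{lemma}\label{lemma:straighten}
Suppose that an $\Omega_a$-symplectic surface meets $E$ only at $o$,
transversely and positively. Then an isotopy supported near $o$ takes it to an
$\Omega_a$-symplectic surface that meets $E$ only at $o$ and coincides with
$\widetilde D$ near $o$.
\end{lemma}

\begin{proof}
Use the chart $(u,w)$ at $o$ in which the blow-down map is $(u,w)\mapsto(w,uw)$.
Then $E=\{w=0\}$ and $\widetilde D=\{u=0\}$, and at $o$ we have
$\Omega_a=dw_1\wedge dw_2+a\,du_1\wedge du_2$. Near $o$ the surface is a graph
$u=g(w)$ with $g(0)=0$. Since the intersection is positive, its symplectic
orientation is that of the $w$-plane. Thus $1+a\det dg(0)>0$.

For small $\epsilon>0$, choose a smooth $\rho:[0,\infty)\to[0,1]$ with $\rho=0$
near $0$, $\rho(s)=1$ for $s\geq\epsilon$, and $|s\rho'(s)|\leq\epsilon$. This is
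possible because $\int_0^\epsilon ds/s$ diverges. Deform $g$ linearly to
$\rho(|w|)g(w)$. On $|w|\leq\epsilon$ the new function has derivative
$\rho\,dg(0)+O(\epsilon)$, so $\Omega_a$ restricts to its graph as
\[
\big(1+a\rho^2\det dg(0)+O(\epsilon)\big)\,dw_1\wedge dw_2 .
\]
This is positive for small $\epsilon$, because
$1+a\rho^2\det dg(0)\geq\min\{1,\,1+a\det dg(0)\}$.
\end{proof}

The second lemma lets us lift an isotopy from $\cpk$ to a blow-up. A similar use
of the space of embedded balls appears in \cite[Appendix~A]{llw}.

\begin{lemma}\label{lemma:balls}
Let $B_1,\dots,B_n\subset\cpk$ be disjoint, positively oriented, smoothly
embedded copies of $B$, with centers $q_i$. Let $S_0$ and $S_1$ be closed
oriented surfaces, each meeting every $B_i$ in the oriented disk $D$. If $S_0$
and $S_1$ are isotopic as oriented surfaces, then they are related by an ambient
isotopy that fixes a neighborhood of $\{q_1,\dots,q_n\}$ pointwise.
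\end{lemma}

\begin{proof}
Take a diffeomorphism $\varphi$, isotopic to the identity, that maps $S_0$ to
$S_1$ preserving orientations. We first make $\varphi$ the identity near the
$q_i$, by composing it with ambient isotopies that preserve $S_1$. Since $S_1$ is
a connected surface, we can arrange that $\varphi(q_i)=q_i$ for all $i$. In the
chart $B_i$, the germ $g$ of $\varphi$ then preserves $\cc\times0$, its
orientation, and the orientation of $\cc^2$. The maps $z\mapsto g(sz)/s$ join $g$
to $dg(0)$. This matrix is block triangular with diagonal blocks of positive
determinant, so it is joined to the identity through such matrices. We obtain a
path $g_s$ of germs preserving $(\cc\times0,\,0)$ from $g$ to the identity. The
vector field $(\partial_sg_s)\circ g_s^{-1}$ vanishes at $0$ and is tangent to
$\cc\times0$. Cut it off with a bump function, and compose $\varphi$ with the
resulting flow.

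Now $\varphi(S_0)=S_1$, and $\varphi$ is the identity on a union $K$ of small
closed balls about the $q_i$. It remains to join $\varphi$ to the identity within
the group $\Diff(\cpk,K)$ of diffeomorphisms fixing $K$ pointwise. Let
$\mathcal E$ be the space of orientation-preserving embeddings $K\to\cpk$.
Restriction to $K$ is a fibration \cite{palais}, which gives an exact sequence
\[
\pi_1(\mathcal E)\longrightarrow\pi_0\Diff(\cpk,K)\longrightarrow\pi_0\Diff(\cpk).
\]
So it suffices to show that $\pi_1(\mathcal E)=1$.

The oriented frame bundle $P$ of $\cpk$ is simply connected, because the boundary
map $\pi_2(\cpk)\to\pi_1(SO(4))=\zz/2$ is evaluation of $w_2\neq0$. Taking
derivatives at the centers is a weak homotopy equivalence from $\mathcal E$ to
the space of $n$-tuples of frames at distinct points. This space is the
complement in $P^n$ of finitely many closed submanifolds of codimension $4$, so
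it is simply connected too.
\end{proof}


\section{Isotopy: Reduction to Plane Cubics}
\label{sec:isotopy}

\begin{theorem}\label{theorem:fiber}
Let $T\subset E(1)$ be a torus that is symplectic for a standard form. If $[T]$
is primitive and $[T]^2=0$, then $T$ is isotopic to $f$.
\end{theorem}

\begin{proof}
Take $\omega_t$ and $E_i(t)$ as in Section~\ref{sec:spheres}, and let
$\pi a_i(t)$ be the $\omega_t$-area of $E_i(t)$. We shrink $B$ whenever
necessary. The symplectic neighborhood theorem, with $t$ as a parameter, gives
smooth families of disjoint embeddings $\Phi_{i,t}:\widetilde B\to E(1)$ with
\[
\Phi_{i,t}(E)=E_i(t),\qquad \Phi_{i,t}^*\,\omega_t=\Omega_{a_i(t)} .
\]
Since $U(2)$ is connected and acts transitively on $E$, we may assume that
$\Phi_{i,0}(o)\in f$ and $\Phi_{i,1}(o)\in T$. Choose an ambient isotopy $\psi_t$
with $\psi_t\circ\Phi_{i,0}=\Phi_{i,t}$ for all $i$. After replacing $\omega_t$
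by $\psi_t^*\omega_t$ and $T$ by $\psi_1^{-1}(T)$, we have nine fixed copies
$\widetilde B_i$ of $\widetilde B$ around the curves $E_i$, on which
$\omega_t=\Omega_{a_i(t)}$. By Lemma~\ref{lemma:straighten}, $f$ and $T$ are
isotopic to tori $T_0$ and $T_1$ such that $T_j$ is $\omega_j$-symplectic and
meets each $\widetilde B_i$ exactly in $\widetilde D$.

Replace each $\widetilde B_i$ by a copy $B_i$ of $B$. This is the smooth
blow-down of $E_1,\dots,E_9$, so the result $M$ is diffeomorphic to $\cpk$. The
torus $T_j$ descends to a torus $S_j\subset M$ meeting each $B_i$ in $D$. Fix a
smooth nondecreasing function $\chi(r)$ that is $0$ near the center of $B$ and
$1$ near its boundary. Define
\[
\overline\omega_t=
\begin{cases}
d\big((r^2+a_i(t)\chi(r))\,\alpha\big) & \text{on } B_i,\\
\omega_t & \text{elsewhere.}
\end{cases}
\]
By (\ref{eq:radial}), this is a path of symplectic forms on $M$, and $S_j$ is
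$\overline\omega_j$-symplectic.

Since $b_2(M)=1$, we can rescale these forms by positive constants to make them
cohomologous. Moser's theorem then shows that $S_1$ is isotopic to an
$\overline\omega_0$-symplectic torus. By Theorem~\ref{theorem:known}(b), we may
identify $(M,\overline\omega_0)$ with the Fubini--Study plane, up to scale. A
symplectic torus there has degree $3$ by adjunction, and the smooth complex
cubics form a connected family. Hence $S_0$ and $S_1$ are isotopic as oriented
surfaces, by Theorem~\ref{theorem:known}(c).

By Lemma~\ref{lemma:balls}, we may take the ambient isotopy to be the identity
near the centers of the $B_i$. It then lifts to an isotopy of $E(1)$ that is the
identity near the $E_i$ and takes $T_0$ to $T_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The manifold $E(1)_p$ is diffeomorphic to $E(1)$, and $[f_p]$ is a primitive
class of square zero \cite[\S3.3 and Theorem~8.3.11]{gs}. By
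Theorem~\ref{theorem:known}(a), there is a diffeomorphism $\Psi:E(1)_p\to E(1)$
for which $\Psi_*\omega$ is standard. Theorem~\ref{theorem:fiber} shows that
$\Psi(T)$ is isotopic to $f$. In case (i) the form $\Psi_*\omega'$ is also
standard, so $\Psi(T')$ is isotopic to $f$ as well, and $T$ is isotopic to $T'$.
In general we use a second diffeomorphism for $\omega'$, and find that both
$(E(1)_p,T)$ and $(E(1)_p,T')$ are diffeomorphic to $(E(1),f)$.
\end{proof}


\section{The Tori of Etg\"u and Park}
\label{sec:error}

The error in \cite{ep} lies in Lemma~3.1, which claims that the tori constructed
there are symplectic. It can be seen without any of the preceding work. In this
section we follow the notation of \cite{ep}.

Let $A\cup B$ be the Hopf link. Its exterior is a product $S^1\times\mathbb A$ of
a circle and an annulus. Fill in the boundary torus around $B$ so that
$\gamma=\lambda(B)-p\mu(B)$ bounds a disk. The result is a solid torus $V$, and
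$S^1\times V$ is a neighborhood of $f_p=S^1\times(\text{core of }V)$. The tori of
\cite{ep} are $T_C=S^1\times C$, for certain curves
$C=C_{m,p}\subset S^1\times\mathbb A$ with $m\geq1$ and
\[
[C]=m[\mu(A)]+(1-mp)[\mu(B)]=[\mu(B)]+m[\gamma].
\]
Let $x,y$ be the angles on the two circle factors of
$S^1\times(S^1\times\mathbb A)$, and let $(r,\theta)$ be polar coordinates on
$\mathbb A$. The argument that $T_C$ is symplectic rests on two assertions:
\begin{enumerate}
\item $\omega=dx\wedge dy+r\,dr\wedge d\theta$ on a collar
$T^3\times[\epsilon,1]$ containing $T_C$;
\item $dy$ vanishes nowhere on $C$.
\end{enumerate}

\begin{lemma}\label{lemma:error}
If\/ {\rm(1)} and\/ {\rm(2)} both hold, for any choice of the product structure
$S^1\times\mathbb A$, then $T_C$ is isotopic to $f_p$.
\end{lemma}

\begin{proof}
Place $\gamma$ in a level $r=\text{const}$ of the collar. The torus
$S^1\times\gamma$ bounds a solid torus, so Stokes' theorem and (1) give
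$0=\int_{S^1\times\gamma}\omega=2\pi\int_\gamma dy$. Hence the annuli
$y=\text{const}$ have boundary slope $\gamma$, and $y$ extends to a fibration of
$V$ by meridian disks. By (2), $C$ is a closed braid in $V$. Since $[C]$
generates $H_1(V)$, this braid has one strand, so it is isotopic to the core.
\end{proof}

Thus (1) and (2) are incompatible with the non-isotopy asserted in
\cite[Corollary~5.4]{ep}. Concretely, when $y$ is the angle about the braid axis
$A$, assertion (2) holds and (1) fails: it would give the homologous tori $T_C$
the distinct areas $4\pi^2m$.

\begin{remark}
The Seiberg--Witten computation in \cite{ep} points to the same conclusion. A
symplectic torus in the class $[f_p]$ is dual to $c_1$, by
Theorem~\ref{theorem:known}(a) and Lemma~\ref{lemma:class}. Its symplectic fiber
sum with $(E(1),f)$ therefore has $c_1\cdot[\omega]=0$, and so has no basic
classes other than $\pm c_1$ \cite{taubes2}. For $m,p\geq2$, Corollary~5.3 of
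\cite{ep} counts at least five.
\end{remark}


\section{Infinite Families under Weaker Conditions}
\label{sec:families}

Fix a K\"ahler form on $E(1)_p$. The symplectic neighborhood theorem identifies a
tubular neighborhood $\nu f_p$ with $S^1\times V$, where $V=S^1\times D^2$, in
such a way that the form is $c\,dx\wedge dy+r\,dr\wedge d\theta$ with $c>0$. Here
$y$ is the angle along the core of $V$. View $V$ as the exterior of an unknot
$A\subset S^3$. An oriented knot $C\subset V$ gives a torus $T_C=S^1\times C$ in
the class $\operatorname{lk}(A,C)[f_p]$. If $C$ is a closed braid with axis $A$,
then $dy|_C$ is nowhere zero and $T_C$ is symplectic.

\begin{lemma}\label{lemma:group}
$\pi_1(E(1)_p\setminus T_C)\cong\pi_1(S^3\setminus C)/\langle\!\langle
A\rangle\!\rangle$.
\end{lemma}

\begin{proof}
The manifold $E(1)_p\setminus\nu f_p\cong E(1)\setminus\nu f$ is simply connected
\cite{gs}. By van Kampen's theorem, gluing it to $S^1\times(V\setminus C)$ kills
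exactly the normal closure of the first circle factor, $\mu(A)$ and $\lambda(A)$.
Killing the first two leaves $\pi_1(S^3\setminus C)$, in which $\lambda(A)$
represents $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:families}]
(i) Let $C$ be the right-handed trefoil. For $n\geq2$, represent
$\mu(C)\lambda(C)^n$ by a knot $A$ in its complement. Changing crossings of $A$
with itself does not affect this homotopy class, so we may take $A$ to be
unknotted. Then $\operatorname{lk}(A,C)=1$, and the group in
Lemma~\ref{lemma:group} is that of $1/n$ surgery on $C$. This is a Seifert
manifold over $S^2$ with multiplicities $2$, $3$, $6n-1$ \cite{moser}. Its group
modulo the center is the hyperbolic $(2,3,6n-1)$ triangle group, in which the
largest finite order of an element is $6n-1$. So the group determines $n$.

(ii) For odd $n=2j+1\geq3$, let $C$ be the closure of the $k$-strand braid
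\[
\sigma_1\,\sigma_2^{\,n}\,\sigma_3\cdots\sigma_{k-1},
\]
with axis $A$. It is a knot, so $T_C$ is a symplectic torus in the class
$k[f_p]$. Consider the Wirtinger presentation. Two adjacent ends of the crossing
$\sigma_1$ are joined by an arc without crossings, so all four ends carry the
same generator $\xi$. The same reasoning, applied in turn to
$\sigma_{k-1},\dots,\sigma_3$, shows that all ends of these crossings carry one
generator $\eta$. The remaining crossings impose the relation of the $(2,n)$
torus knot, and the axis encircles the strands $\xi,\xi,\eta,\dots,\eta$. The
group in Lemma~\ref{lemma:group} is therefore
\[
G=\big\langle\,\xi,\eta\ \big|\ (\xi\eta)^j\xi=\eta(\xi\eta)^j,\ \
\xi^2\eta^{k-2}=1\,\big\rangle .
\]
The element $\xi^2=\eta^{2-k}$ is central. Since $\eta$ is conjugate to $\xi$, we
get $\eta^2=\xi^2$, and then $\xi^k=1$ because $k$ is even. The abelianization is
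$\zz/k$, generated by $\xi$, so $\xi^2$ has order exactly $k/2$. Finally,
\[
G/\langle\xi^2\rangle=\langle\,\xi,\eta\mid \xi^2,\ \eta^2,\ (\xi\eta)^n\,\rangle
\]
is dihedral of order $2n$. Hence $|G|=nk$, which determines $n$.
\end{proof}


\end{document}
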